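\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\coker}{\mathrm{coker}}
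\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Level one theta functions and Prym varieties]{Level one theta functions and Prym varieties of Weyl group covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected group of type $A$, $D$ or $E$ and let $X \ra C$ be a Galois cover of smooth projective complex curves whose group is the Weyl group of $G$. We prove that the level one theta functions on the moduli stack of $G$-bundles over $C$ restrict injectively to the Prym variety of the cover, and we compute the dimension of the target for arbitrary ramification. The restriction is an isomorphism for all \'etale and all simply ramified covers. This extends the theorem of Beauville--Narasimhan--Ramanan from $\SL_n$ to all simply laced groups and answers a question of Lange and Pauly. For $E_8$ it identifies the canonical theta function with the Riemann theta function of the Prym variety.
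\end{abstract}

\maketitle

\section{Introduction}

Since Hitchin's work \cite{Hi} one expects questions about principal bundles on a curve to have answers in terms of Prym varieties of covers of that curve. The model result for theta functions is due to Beauville, Narasimhan and Ramanan \cite{BNR}. For a suitable spectral cover, direct image maps the Prym variety to the moduli of $\SL_n$-bundles, and pull-back identifies the generalized theta functions of level one with classical theta functions on the Prym variety. The analogous maps for other groups were constructed by Faltings \cite{F1}, Donagi \cite{Do} and Donagi--Gaitsgory \cite{DG}.

\bigskip

Here we treat the theta functions. Let $C$ be a smooth projective complex curve of genus $g$ and let $G$ be simple, simply connected and of type $A$, $D$ or $E$, with centre $Z$. Let $\cM$ be the stack of $G$-bundles on $C$ and $\cL$ the positive generator of $\Pic(\cM)$. The Verlinde formula reads
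\begin{equation} \label{verlinde}
\dim H^0(\cM, \cL) = |Z|^g.
\end{equation}
Lange and Pauly \cite{LP} computed the polarizations of Prym varieties of \'etale covers of $C$ with group the Weyl group. In a list of cases which includes $E_6$, $E_7$ and $E_8$ they found a space of abelian theta functions of the same dimension $|Z|^g$. They left open whether the natural map between the two spaces is non-zero, even for $E_8$, where both are lines \cite[\S 1.4]{LP}. We settle this question, and allow the cover to be ramified and disconnected.

\bigskip

The statement requires a few definitions. Let $T \subset G$ be a maximal torus, $W$ the Weyl group and $\Lambda$ the coroot lattice. A \emph{$W$-cover} $\pi : X \ra C$ is a smooth projective curve $X$, possibly disconnected, with a generically free action of $W$ and quotient $C$. We fix a connected component $X_0$ and write $\Gamma \subset W$ for its stabilizer. The cover is \emph{elliptic} if $\Lambda^\Gamma = 0$; connected covers are elliptic. For $x$ in the branch locus $B \subset C$ let $w_x \in \Gamma$ generate the stabilizer of a point of $X_0$ above $x$. The cover is \emph{simply ramified} if every $w_x$ is a reflection. The \emph{defect} of $w \in W$ is
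$$ c(w) = \big[\, T^w : Z \cdot (T^w)^0 \,\big]^{1/2}, $$
where $(T^w)^0$ is the identity component of the group of fixed points of $w$.

The cover defines a commutative group scheme $\cT$ over $C$, generically a twisted form of $T$. The \emph{Prym stack} $\cP$ is the stack of $\cT$-torsors. For an elliptic cover it is a gerbe, under a finite group $A \subset T^\Gamma$, over a finite union of abelian varieties. Twisting a $G$-bundle $E$ adapted to the cover (Definition \ref{adapted}) gives the \emph{abelianization map}
$$ \rho : \cP \lra \cM. $$
If $\pi$ is \'etale, $\cP$ is the stack of lifts of $X$ to a bundle under the normalizer of $T$, and $\rho$ is extension of the structure group. We put $L = \rho^* \cL$ and prove:

\begin{thm} \label{main}
Let $\pi : X \ra C$ be a $W$-cover and $E$ any $G$-bundle adapted to it.
\begin{enumerate}
\item The pull-back $\rho^* : H^0(\cM, \cL) \ra H^0(\cP, L)$ is injective.
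\item If the cover is elliptic, then
$$ \dim H^0(\cP, L) = |Z|^g \prod_{x \in B} c(w_x). $$
\item For an elliptic cover, $\rho^*$ is an isomorphism if and only if $c(w_x) = 1$ for all $x \in B$. This condition holds for \'etale and for simply ramified covers, and for all covers when $G = \SL_n$.
\end{enumerate}
\end{thm}

The map $\rho$ is usually far from dominant. For a connected \'etale cover of type $E_8$ it goes from dimension $8(g-1)$ to dimension $248(g-1)$. What replaces dominance is the construction of the basic representation by Frenkel--Kac \cite{FK} and Segal \cite{Se}. We read it, following Zhu \cite{Zh}, as a statement about restriction from the affine Grassmannian of $G$ to that of $T$, and part (1) is a short consequence.

For part (2) we must know which connected components of $\cP$ carry sections, and how many each carries. The description of the components by coinvariants is due to Ng\^o \cite{Ng}, and the use of Poincar\'e duality on the lattices of these Prym varieties is taken from Donagi--Pantev \cite{DP}. The word ``defect'' is borrowed from Kac--Peterson \cite{KP}, where such factors occur in twisted constructions of the basic representation. Other geometric descriptions of level one theta functions are given by Oxbury \cite{Ox} for spin groups and by Faltings \cite{F3} for simply laced groups.

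\bigskip

The group $\pi_0(\cP)$ is a quotient of $\Lambda$. Identifying coroots with roots, we can view an element of $\Lambda$ as a character of $T$ and restrict it to $A$. We will see that this defines a homomorphism
$$ \delta : \pi_0(\cP) \lra \widehat{A} = \Hom(A, \CC^*), $$
whose kernel we call $K$.

\begin{thm} \label{components}
Suppose that the cover is elliptic and that all $c(w_x)$ equal $1$. The components of $\cP$ on which some level one theta function does not vanish identically form a single coset of $K$. On each of them $L$ descends to an ample line bundle on an abelian variety, with a space of sections of dimension $|Z|^g/|K|$.
\end{thm}

For connected covers there is only one component, and we obtain the answer to the question of Lange and Pauly.

\begin{cor} \label{connected}
Let $G$ have rank $r \geq 2$ and let $\pi$ be a connected $W$-cover which is \'etale or simply ramified. Then the coarse space $P$ of $\cP$ is an abelian variety of dimension $r(g-1) + \frac{1}{2}|B|$, the bundle $L$ descends to $P$, and
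$$ \rho^* : H^0(\cM, \cL) \stackrel{\sim}{\lra} H^0(P, L). $$
\end{cor}

When $G = E_8$ the space $H^0(\cM,\cL)$ is spanned by one section $\vartheta$, the canonical theta function.

\begin{cor} \label{e8}
Let $G = E_8$ and let $\pi$ be an elliptic $W$-cover which is \'etale or simply ramified. Then $\pi_0(\cP)$ is the group of coinvariants $\Lambda_\Gamma$. The section $\rho^*\vartheta$ vanishes identically on all components but one. On that one its zero scheme is the theta divisor of a principal polarization.
\end{cor}

Lastly we deduce a counterpart for principal bundles of the semistability of the direct image of a general line bundle of Euler characteristic zero (see \cite{Be}).

\begin{cor} \label{semistable}
Let $G$ have rank at least $2$ and let $\pi$ be a connected $W$-cover with arbitrary ramification. Then $\rho(F)$ is semistable for general $F \in \cP$.
\end{cor}

\bigskip

Section 2 collects what we use about $W$-covers and the basic representation. Section 3 constructs $\rho$ and proves injectivity. In section 4 we study the components and the polarization of $\cP$. The two theorems are proved in section 5 and the corollaries in section 6.

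\bigskip

{\em Notation:} We write $(\ ,\ )$ for the invariant form on $\Lambda$ with $(\alpha,\alpha) = 2$ for all coroots, and $\Lambda^* \supset \Lambda$ for the dual lattice. The form identifies coroots with roots and $\Lambda^*$ with $\Hom(T,\CC^*)$. With $\ft = \Lambda \otimes \CC$ we have $T = \ft/\Lambda$ and $Z = \Lambda^*/\Lambda$. The normalizer of $T$ is $N$ and the Coxeter number is $h$. A group or group element written as a subscript denotes coinvariants.

\section{Preliminaries}

\subsection{Indices}

If a homomorphism $u : M_1 \ra M_2$ of finitely generated abelian groups has finite kernel and cokernel, we put $i(u) = |\coker\, u| / |\ker u|$. This number is multiplicative under composition. If $\bar{u}$ is the map induced modulo torsion, the snake lemma gives
\begin{equation} \label{index}
 i(u) = i(\bar{u}) \cdot \frac{|(M_2)_\tors|}{|(M_1)_\tors|}.
\end{equation}

\subsection{The group scheme of a $W$-cover} \label{groupscheme}

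Let $j : U = C \setminus B \hookrightarrow C$ be the inclusion. The cover and the $W$-modules $\Lambda$, $\Lambda^*$ define local systems $\uL$, $\uL^*$ on $U$, with monodromy group $\Gamma$.

Let $\cT^1$ be the smooth commutative group scheme over $C$ whose sections over $S \ra C$ are the $W$-equivariant maps $X \times_C S \ra T$. Over $U$ it is the torus $X|_U \times^W T$. Its fibre at $x \in B$ is an extension of $T^{w_x}$ by a vector group. Evaluation gives a homomorphism $\pi^*\cT^1 \ra T \times X$. We let $\cT^0 \subset \cT^1$ be the fibrewise identity component and set
$$ \cT = Z \cdot \cT^0 \subset \cT^1. $$
The groups of global sections are
\begin{align*}
 A_0 = H^0(C,\cT^0) &= \{ a \in T^\Gamma \ | \ a \in (T^{w_x})^0 \text{ for all } x \in B \}, \\
 A = H^0(C,\cT) &= \{ a \in T^\Gamma \ | \ a \in Z \cdot (T^{w_x})^0 \text{ for all } x \in B \}.
\end{align*}
Note that $Z \subset A$. For $x \in B$ we put
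$$ Z_x = Z \cap (T^{w_x})^0, \qquad e_x = [Z : Z_x], \qquad t_x = |\pi_0(T^{w_x})|. $$
Thus
\begin{equation} \label{defect}
 c(w_x)^2 = t_x/e_x.
\end{equation}
Since $(T^{w})^0$ is the image of $\ft^{w}$, the group $Z_x$ is the image of $(\Lambda^*)^{w_x}$ in $\Lambda^*/\Lambda$.

\begin{lem} \label{defectone}
We have $c(w) = 1$ if $w$ is a reflection, and for all $w$ if $G = \SL_n$.
\end{lem}

\begin{proof}
As $G$ is simply connected, coroots are injective maps $\CC^* \ra T$, so the fixed group of the reflection $s_\alpha$ is $\ker \alpha$. For $\SL_2$ this is $Z$. In higher rank there is a root $\beta$ with $(\alpha,\beta) = 1$, so $\alpha$ is a primitive character and its kernel is connected.

Let $w \in S_n$ have cycles of lengths $n_1, \ldots, n_k$, with greatest common divisor $m$. Then $T^w = \{ (a_i) \in (\CC^*)^k \ | \ \prod a_i^{n_i} = 1 \}$, and the primitive character $\prod a_i^{n_i/m}$ identifies $\pi_0(T^w)$ with $\mu_m$. On $Z = \mu_n$ this character is $\zeta \mapsto \zeta^{n/m}$, which is surjective.
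\end{proof}

In particular $\cT = \cT^1$ for simply ramified covers. This is the group scheme used in \cite{DG}.

\subsection{Theta functions and the basic representation}

Let $\Gr = G((z))/G[[z]]$ be the affine Grassmannian, and let $V$ be the basic representation of the affine Lie algebra of $G$, with highest weight vector $v_0$. The orbit map of $[v_0]$ embeds $\Gr$ into the space of lines $\PP(V)$, and $\cO(1)$ restricts to the positive generator $\cL_{\Gr}$ of $\Pic(\Gr)$. For $\lambda \in \Lambda$ let $v_\lambda \in V$ span the line of the point $z^\lambda$. It has $T$-weight $\pm\lambda$, with a sign that depends only on conventions.

Given a $G$-bundle $E$, a point $y \in C$ with a local coordinate $z$, and a trivialization of $E$ on the formal disc at $y$, the Grassmannian parameterizes pairs $(E',\beta)$ with $\beta : E' \ra E$ an isomorphism over $C \setminus y$. Let $q : \Gr \ra \cM$ be the map which forgets $\beta$.

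\begin{thm}[\cite{DS, KNR, LS, Ku, Ma}] \label{uniformization}
We have $q^*\cL \cong \cL_{\Gr}$, and $H^0(\Gr,\cL_{\Gr})$ is the space $V^*$ of all linear forms on $V$. The map $q^* : H^0(\cM,\cL) \ra V^*$ is injective. Moreover $\cL^{2h}$ is the inverse of the determinant of cohomology of the adjoint bundle.
\end{thm}

This is usually stated with $E$ trivial. Since every $G$-bundle is trivial on $C \setminus y$, the general case differs by a translation of $\Gr$. For the dimension formula \eqref{verlinde} we refer to \cite{F2, Te}.

\begin{thm}[\cite{FK, Se}] \label{frenkelkac}
For $G$ of type $A$, $D$ or $E$,
$$ V = \bigoplus_{\lambda \in \Lambda} \Sym \big( z^{-1}\ft[z^{-1}] \big) \cdot v_\lambda. $$
\end{thm}

\section{The abelianization map}

\subsection{Definition}

Let $E$ be a $G$-bundle on $C$. A reduction $E_N$ of $E|_U$ to $N$, together with an isomorphism of $W$-torsors $E_N/T \cong X|_U$, gives an embedding
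\begin{equation} \label{embedding}
 \cT|_U = E_N \times^N T \hookrightarrow \Aut(E)|_U.
\end{equation}

\begin{defi} \label{adapted}
The bundle $E$, equipped with these data, is \emph{adapted} to the cover if \eqref{embedding} extends to a homomorphism $\cT \ra \Aut(E)$ over $C$. The abelianization map is then
$$ \rho : \cP \lra \cM, \qquad F \mapsto F \times^{\cT} E. $$
\end{defi}

Since $\cT$ is commutative, each $\rho(F)$ is again adapted. Regular Higgs bundles with smooth cameral cover $X$ are adapted to $X$ by \cite{DG}. The next lemma shows that Theorem \ref{main} applies to every cover.

\begin{lem}
Every $W$-cover has an adapted bundle.
\end{lem}

\begin{proof}
The field $\CC(C)$ has cohomological dimension one, so $H^2(\CC(C), \cT) = 0$. Hence the $W$-torsor $X$ lifts to an $N$-bundle over a dense open subset of $U$. On the punctured formal disc at a missing point of $U$ the cover is trivial. There the $N$-bundle reduces to $T$ and is therefore trivial, so the lift extends to $U$.

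On the punctured disc at $x \in B$ the induced $G$-bundle is trivial, and its extensions over $x$ are the points of $\Gr$. The connected commutative pro-algebraic group $\cT^0(\CC[[z]])$ acts on $\Gr$. An orbit closure is projective and is acted on through an algebraic quotient, so there is a fixed point by Borel's theorem. As $Z$ acts trivially, this point is fixed by $\cT(\CC[[z]])$. For the corresponding extension $E$, the map \eqref{embedding} sends $\CC[[z]]$-points to $\CC[[z]]$-points. Since $\cT$ is smooth and $\Aut(E)$ is affine, the map extends over $x$ \cite[\S 1.7]{BT}.
\end{proof}

\subsection{Modifications at one point} \label{modifications}

Choose $y \in U$, a point $\tilde{y} \in X_0$ above it, and a section of $E_N$ on the formal disc at $y$ which lifts the section of $X$ through $\tilde{y}$. On this disc $E$ is now trivial and \eqref{embedding} is the inclusion $T \subset G$. We use this trivialization to define $q : \Gr \ra \cM$.

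For a $\CC$-algebra $R$, an element $\gamma \in T(R((z)))$ glues the trivial torsors on the disc and on $C \setminus y$ to a $\cT^0$-torsor $F_\gamma$ on $C \times \mathrm{Spec}\, R$ \cite{BL}. We use the same name for the induced $\cT$-torsor. Twisting $E$ by $F_\gamma$ amounts to regluing $E$ by $\gamma$, that is,
\begin{equation} \label{compatibility}
 \rho(F_\gamma) = q(\gamma).
\end{equation}
For $\gamma = z^\lambda$ we write $F_\lambda$.

\begin{prop} \label{injective}
The map $\rho^* : H^0(\cM,\cL) \ra H^0(\cP,L)$ is injective.
\end{prop}

\begin{proof}
Suppose that $\rho^*s = 0$, and let $\varphi = q^*s \in V^*$. Take $\lambda \in \Lambda$ and $\xi_1, \ldots, \xi_n \in z^{-1}\ft[z^{-1}]$, with $n \geq 0$. Put
$$ R = \CC[\epsilon_1, \ldots, \epsilon_n]/(\epsilon_1^2, \ldots, \epsilon_n^2), \qquad
\gamma = \exp \Big( \sum \epsilon_i \xi_i \Big) z^\lambda \in T(R((z))). $$
By \eqref{compatibility} the section $q^*s$ vanishes on the $R$-point $\gamma$ of $\Gr$. In $\PP(V)$ this point is the line spanned by $\prod (1 + \epsilon_i \xi_i) v_\lambda$. So $\varphi$ kills this vector, and the coefficient of $\epsilon_1 \cdots \epsilon_n$ gives
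$$ \varphi(\xi_1 \cdots \xi_n v_\lambda) = 0. $$
Theorem \ref{frenkelkac} shows that $\varphi = 0$, and Theorem \ref{uniformization} that $s = 0$.
\end{proof}

\section{Components and polarization of the Prym stack}

In this section the cover is elliptic. Let $\tP$ be the stack of $\cT^0$-torsors. A reduction of a $\cT$-torsor to $\cT^0$ is a choice of one connected component in its fibre at each $x \in B$. Hence
\begin{equation} \label{cover}
 \tP \lra \cP \quad \text{is finite \'etale of degree } \prod_{x \in B} e_x.
\end{equation}
The pull-back of $L$ to $\tP$ is also denoted by $L$. The stacks $\tP$ and $\cP$ are gerbes under the finite groups $A_0$ and $A$ over commutative algebraic groups $\widetilde{P}$ and $P$.

\subsection{The group of connected components}

We put
$$ M = H^1(C, j_*\uL), \qquad H = M/M_\tors. $$

\begin{lem} \label{structure}
We have $A_0 \cong M_\tors$ and $\pi_0(\tP) \cong \Lambda_\Gamma$. The identity component $\widetilde{P}^0$ is an abelian variety with $H_1(\widetilde{P}^0,\ZZ) = H$. The homomorphisms from $\Lambda$ to $\pi_0(\tP)$ and to $\pi_0(\cP)$ given by $\lambda \mapsto [F_\lambda]$ are surjective.
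\end{lem}

\begin{proof}
A $\cT^0$-torsor is a $W$-equivariant $T$-bundle on $X$, locally trivial over $C$, with finitely many discrete choices at the branch points. By GAGA we may therefore work in the analytic topology. Let $\ft_C = (\pi_*\cO_X \otimes \Lambda)^W$. We have the exponential sequence
$$ 0 \lra j_*\uL \lra \ft_C \lra \cT^0 \lra 1. $$
It is exact on the right at $x \in B$ because a germ of $\cT^0$ has a logarithm whose value at the ramification point lies in $\ft^{w_x}$, and this logarithm is equivariant by uniqueness.

We have $H^0(\ft_C) = \ft^\Gamma = 0$ and $H^2(\ft_C) = 0$. By Hodge theory
$$ M \otimes \RR = (H^1(X,\RR) \otimes \Lambda)^W \lra (H^1(X,\cO_X) \otimes \Lambda)^W = H^1(\ft_C) $$
is bijective. So the long exact sequence gives $A_0 = M_\tors$, $\widetilde{P}^0 = H^1(\ft_C)/H$, and
$$ \pi_0(\tP) = H^2(C,j_*\uL) = H^2_c(U,\uL) = \Lambda_\Gamma. $$
The class of $F_\lambda$ in this group is $\lambda$ times the class of the point $y$, up to sign. The last assertion follows from this and \eqref{cover}.
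\end{proof}

The automorphism group $A$ of a point $F \in \cP$ acts on the line $L_F$ by a character $\omega(F) \in \widehat{A}$, which depends only on the component of $F$. We write $\widehat{A}$ additively.

\begin{lem} \label{weights}
The map $\lambda \mapsto \lambda|_A$ descends to a homomorphism $\delta : \pi_0(\cP) \ra \widehat{A}$, and $\omega = \omega(F_0) \pm \delta$. The kernel $K$ of $\delta$ has order
$$ |K| = \frac{|\pi_0(\cP)| \cdot |Z|}{|A|}. $$
\end{lem}

\begin{proof}
An element $a \in A$ gives an automorphism of $E$, and so acts on $\Gr$ by $(E',\beta) \mapsto (E', a\beta)$. In the trivialization of section \ref{modifications} this is left translation by $a \in T$. The map $q$ is invariant, so $q^*\cL$ acquires an $A$-linearization. At the fixed point $z^\lambda$ the map $\beta^{-1} a \beta$ is the automorphism of $\rho(F_\lambda)$ induced by $a$. Therefore $A$ acts on the fibre at $z^\lambda$ by $\omega(F_\lambda)$.

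The action of $T$ on $V$ gives a second linearization of $q^*\cL \cong \cL_{\Gr}$, whose character at $z^\lambda$ is $\pm\lambda|_A$. All regular functions on $\Gr$ are constant, so the two linearizations differ by a single character. Hence
$$ \omega(F_\lambda) = \omega(F_0) \pm \lambda|_A. $$
Together with Lemma \ref{structure} this proves the first assertion. The annihilator in $A$ of the image of $\delta$ consists of the elements killed by all roots, so it equals $Z$. Thus the image has order $|A|/|Z|$.
\end{proof}

\subsection{The Chern class of $L$}

The form on $\Lambda$ gives a pairing $j_*\uL \otimes j_*\uL \ra \ZZ_C$. Cup product therefore defines an alternating form
$$ \langle \ , \ \rangle : H \times H \lra H^2(C,\ZZ) = \ZZ. $$
By translation we identify the rational cohomology of each component of $\tP$ with that of $\widetilde{P}^0$.

\begin{prop} \label{chern}
On every component of $\tP$ the class $c_1(L)$ is ample, and its alternating form on $H$ is $\langle \ , \ \rangle$ up to sign.
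\end{prop}

\begin{proof}
After replacing $E$ by a twist it suffices to treat the identity component $S$ of $\tP$. Let $\cE$ be the family of $G$-bundles on $C \times S$ defining $\rho$, and let $\cF$ be the $W$-equivariant $T$-bundle on $X \times S$ induced by the universal torsor. For $\chi \in \Lambda^*$ let $\cF_\chi$ be the associated line bundle. We denote all projections to $S$ by $p$.

The class $c_1(\cF) \in H^2(X \times S,\QQ) \otimes \Lambda$ is $W$-invariant. As the cover is elliptic, $H^0(X,\QQ) \otimes \Lambda$ and $H^2(X,\QQ) \otimes \Lambda$ have no invariants. So $c_1(\cF_\chi)$ lies in $H^1(X,\QQ) \otimes H^1(S,\QQ)$. Let $u_\chi : \widetilde{P}^0 \ra \Pic^0(X)$ be the homomorphism defined by $\cF_\chi$. On first homology it is the map $H \ra H^1(X,\ZZ)$ induced by $\pi^*$ and $\chi$. If $\theta$ is the principal polarization of $\Pic^0(X)$, the usual formula for the Poincar\'e bundle gives
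\begin{equation} \label{poincare}
 -p_* \ch_2(\cF_\chi) = u_\chi^*\theta.
\end{equation}

Over $\pi^{-1}(U)$ the bundle $\pi^*\ad(E)$ is the direct sum of $\ft \otimes \cO$ and of one line bundle for each root. Split $\ft$ into lines, order the summands and saturate the partial sums. This gives a complete flag of subbundles of $\pi^*\ad(E)$ on $X$. The flat group scheme $\pi^*\cT^0$ preserves this flag and acts on the quotients through the characters $0$ and $\alpha$ of $T$, because this is so over $\pi^{-1}(U)$. After twisting, $(\pi \times 1)^*\ad(\cE)$ is filtered by line bundles $D_i \otimes \cF_{\chi_i}$. Here $D_i$ comes from $X$ and the $\chi_i$ are the weights of the adjoint representation. The factors $D_i$ do not contribute to $\ch_2$, because $X$ has no cohomology in degrees $3$ and $4$.

Since $c_1(\ad(\cE)) = 0$, Theorem \ref{uniformization}, the Grothendieck--Riemann--Roch formula and \eqref{poincare} give
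$$ 2h \, c_1(L) = -p_*\ch_2(\ad(\cE)) = \frac{1}{|W|} \sum_\alpha u_\alpha^*\theta, $$
where the sum is over all roots. The product of the maps $u_\alpha$ is finite, so this class is ample. Up to sign, the alternating form of $\theta$ is the cup product on $X$. Finally $\sum_\alpha (\alpha,\lambda)(\alpha,\mu) = 2h\,(\lambda,\mu)$ and $\deg \pi = |W|$, which gives the stated form.
\end{proof}

\subsection{The volume}

Let $d = \dim \cP$. We define $\vol(\cP) = \frac{1}{d!}\int_{\cP} c_1(L)^d$, and likewise $\vol(\tP)$. These are integrals over stacks, so they include the factors $1/|A|$ and $1/|A_0|$.

\begin{prop} \label{volume}
We have $\vol(\cP) = |Z|^{g-1} \prod_{x \in B} c(w_x)$.
\end{prop}

\begin{proof}
Let $\Delta$ be the discriminant of $\langle \ , \ \rangle$, that is, the index of $H$ in $\Hom(H,\ZZ)$. By Lemma \ref{structure} and Proposition \ref{chern},
\begin{equation} \label{voltilde}
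 \vol(\tP) = \frac{|\Lambda_\Gamma|}{|A_0|} \sqrt{\Delta}.
\end{equation}

We first identify the dual lattice. Put $M' = H^1(C, j_*\uL^*)$. The Leray spectral sequence of $j$ gives an exact sequence
\begin{equation} \label{leray}
 0 \lra M' \lra H^1(U,\uL^*) \stackrel{\mathrm{res}}{\lra} \bigoplus_{x \in B} \Lambda^*_{w_x} \lra \Lambda^*_\Gamma,
\end{equation}
whose last map is the sum of the projections. Let $M'' \subset H^1(U,\uL^*)$ be the subgroup of classes $m$ for which $\mathrm{res}(m)$ is torsion. By Poincar\'e duality $H^1(U,\uL^*)$ and $H^1_c(U,\uL)$ are dual modulo torsion. Up to sign, the transpose of $\mathrm{res}$ is the first map in the exact sequence
$$ \bigoplus_{x \in B} \Lambda^{w_x} \lra H^1_c(U,\uL) \lra M \lra 0. $$
Therefore $\Hom(H,\ZZ) = M''/M''_\tors$, and the map $H \ra \Hom(H,\ZZ)$ is induced by the natural maps
$$ M \stackrel{u}{\lra} M' \stackrel{u'}{\lra} M''. $$
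Since the cover is elliptic,
$$ M''_\tors = H^1(U,\uL^*)_\tors = (\Lambda^* \otimes \QQ/\ZZ)^\Gamma = \Hom(\Lambda_\Gamma, \QQ/\ZZ). $$
So \eqref{index} and Lemma \ref{structure} give
\begin{equation} \label{product}
 i(u) \, i(u') = \Delta \cdot \frac{|\Lambda_\Gamma|}{|A_0|}.
\end{equation}

Next we compute $i(u')$. The groups $\Lambda^*_\Gamma$ and $(\Lambda^*_{w_x})_\tors$ are the character groups of $T^\Gamma$ and $\pi_0(T^{w_x})$. Moreover $A_0$ is the kernel of $T^\Gamma \ra \prod_x \pi_0(T^{w_x})$. Hence \eqref{leray} yields the exact sequence
$$ 0 \lra M' \lra M'' \lra \bigoplus_{x \in B} (\Lambda^*_{w_x})_\tors \lra \Lambda^*_\Gamma \lra \widehat{A_0} \lra 0, $$
and so
\begin{equation} \label{indexuprime}
 i(u') = \frac{|A_0|}{|\Lambda^*_\Gamma|} \prod_{x \in B} t_x.
\end{equation}

To compute $i(u)$, let $\cZ = j_*\uL^*/j_*\uL$. As $W$ acts trivially on $Z$, this is the subsheaf of the constant sheaf $Z$ with stalk $Z$ on $U$ and stalk $Z_x$ at $x \in B$. Its multiplicative Euler characteristic is therefore
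$$ \frac{|H^0(\cZ)| \cdot |H^2(\cZ)|}{|H^1(\cZ)|} = |Z|^{2-2g} \prod_{x \in B} e_x^{-1}. $$
The long exact sequence
$$ 0 \ra H^0(\cZ) \ra M \stackrel{u}{\ra} M' \ra H^1(\cZ) \ra \Lambda_\Gamma \ra \Lambda^*_\Gamma \ra H^2(\cZ) \ra 0 $$
then gives
\begin{equation} \label{indexu}
 i(u) = \frac{|\Lambda^*_\Gamma|}{|\Lambda_\Gamma|} \, |Z|^{2g-2} \prod_{x \in B} e_x.
\end{equation}

Substituting \eqref{indexuprime} and \eqref{indexu} into \eqref{product} and using \eqref{voltilde}, we find
$$ \vol(\tP)^2 = |Z|^{2g-2} \prod_{x \in B} t_x e_x. $$
By \eqref{cover} we have $\vol(\cP) = \vol(\tP)/\prod e_x$, and \eqref{defect} finishes the proof.
\end{proof}

\section{Theta functions on the Prym stack}

\subsection{Proof of Theorem \ref{main}}

Part (1) is Proposition \ref{injective}.

For part (2), call a component of $\cP$ \emph{neutral for $L$} if its character $\omega$ is trivial. The value of a section at $F$ is invariant under the automorphisms of $F$, so $L$ has no sections on the other components. By part (1) and \eqref{verlinde} we have $H^0(\cP,L) \neq 0$. Thus some component is neutral for $L$, and by Lemma \ref{weights} these components form a coset of $K$.

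On each of them $L$ descends to the coarse space, which is a translate of an abelian variety. There it is ample by Proposition \ref{chern} and \eqref{cover}. The same two statements show that all components of $\cP$ have the same volume, since $\tP \ra \cP$ is a homomorphism. By Riemann--Roch, the space of sections on a component neutral for $L$ has dimension
\begin{equation} \label{onecomponent}
 |A| \cdot \frac{\vol(\cP)}{|\pi_0(\cP)|} = \frac{|Z| \cdot \vol(\cP)}{|K|},
\end{equation}
where the equality is Lemma \ref{weights}. Summing over the $|K|$ components and applying Proposition \ref{volume}, we obtain
$$ \dim H^0(\cP,L) = |Z| \cdot \vol(\cP) = |Z|^g \prod_{x \in B} c(w_x). $$

For part (3), the injective map $\rho^*$ is bijective exactly when this number equals $|Z|^g$. Since $c(w) \geq 1$ for all $w$, this means that every $c(w_x)$ is $1$. The examples are given by Lemma \ref{defectone}. \qed

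\subsection{Proof of Theorem \ref{components}}

By Theorem \ref{main} every section of $L$ is the pull-back of a level one theta function. We have just seen that the components which carry sections form a coset of $K$. By \eqref{onecomponent} and Proposition \ref{volume} each of them carries a space of dimension $|Z|^g/|K|$. \qed

\section{Applications}

If $G$ has rank at least $2$, every root $\alpha$ can be written as $\beta - s_\alpha\beta$ for a root $\beta$. Hence $\Lambda_W = 0$, and by Lemma \ref{structure} the Prym stack of a connected cover is connected.

\begin{proof}[Proof of Corollary \ref{connected}]
There is only one component, so $L$ descends to $P$ by Theorem \ref{components}, and the isomorphism is Theorem \ref{main}. The sheaf $j_*\uL \otimes \QQ$ has rank $r$ on $U$ and stalks of dimension $r-1$ on $B$. It has cohomology only in degree one, so $H$ has rank $r(2g-2) + |B|$.
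\end{proof}

\begin{proof}[Proof of Corollary \ref{e8}]
Here $Z$ is trivial and the groups $T^{w_x}$ are connected. So $\cP = \tP$, $\pi_0(\cP) = \Lambda_\Gamma$ and $A = T^\Gamma$. As $\Lambda = \Lambda^*$, we have $|A| = |\Lambda_\Gamma|$, and $K$ is trivial by Lemma \ref{weights}. By Theorem \ref{components} the section $\rho^*\vartheta$ is non-zero on exactly one component. There it spans the sections of an ample line bundle, which is thus a principal polarization.
\end{proof}

\begin{rem}
As an example, take $G = E_8$ and the $W$-cover induced from a connected \'etale double cover of $C$ through $\Gamma = \{\pm 1\}$. Then $\cP$ has $256$ components, and $255$ of them are mapped into the divisor $\vartheta = 0$. If the double cover is ramified, the situation changes: we have $c(-1) = 16$, so $\rho^*\vartheta$ spans a line in a space of dimension $16^{|B|}$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{semistable}]
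The stack $\cP$ is smooth and connected. By Proposition \ref{injective}, a non-zero $s \in H^0(\cM,\cL)$ does not vanish at $\rho(F)$ for general $F$. On the other hand, let $E'$ be a $G$-bundle which is not semistable. By the Hilbert--Mumford description of semistability \cite[\S 1]{He} there is a morphism $f : [\mathbb{A}^1/\mathbb{G}_m] \ra \cM$ with $f(1) = E'$ such that $f^*\cL$ has no non-zero section. So $s$ vanishes at $E'$.
\end{proof}

\end{document}
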